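# Branching processes with pairwise interactions started from infinity: sharp speed theorems and the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a branching process with pairwise interactions comes down from infinity at an almost sure deterministic speed if and only if it is subcritical and its branching law has a logarithmic moment. In the critical case we decide exactly when it comes down from infinity, and we classify all limit laws of $Z_t/v_t$ as $t\downarrow0$. In the subcritical case we also give necessary and sufficient conditions for $L^p$ convergence and for Gaussian fluctuations. This answers questions of Berzunza Ojeda and Pardo.

## 1. Introduction

A branching process with pairwise interactions (BPI process) is a Markov chain on $\{0,1,2,\dots\}$ that jumps from $n$ to $n+i$ at rate
$$n\pi_i+n(n-1)b_i,\qquad i\in\{-1,1,2,\dots\}.$$
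The parameters are nonnegative and summable. We write $d=\pi_{-1}$ and $c=b_{-1}$, and set $\pi_0=b_0=0$. Sums with no stated range are over $i\ge1$. Put
$$\mu=c-\sum ib_i,\qquad \sigma^2=c+\sum i^2b_i\in[0,\infty].$$
The process is *subcritical* if $\mu>0$ and *critical* if $\mu=0$. In the notation of [1], $\mu=-\mathbf m_{\rm int}$. Our only standing assumptions are $c>0$ and $\mu\ge0$.

Throughout, $Z$ is the process started from infinity, constructed in Section 2. For non-explosive chains it is the usual increasing limit in the initial state. The construction also covers explosive chains.

### Previous results

Berzunza Ojeda and Pardo [1, Theorems 2.1–2.3] proved the following for $\mu>0$.

* If $\sum i\pi_i<\infty$ and $\sum i^\alpha b_i<\infty$ for some $\alpha>1$, then $\mu tZ_t\to1$ almost surely as $t\downarrow0$.
* If $\sum\vartheta^i(\pi_i+b_i)<\infty$ for some $\vartheta>e^{288}$, then the convergence also holds uniformly in $L^p$ for $p\le2$, and there is a functional central limit theorem.

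To my knowledge these are the best results on the speed of general BPI processes. Earlier work treats birth–death processes [6], Kingman's coalescent [7] and the ancestral selection graph [8]. Sufficient conditions for coming down from infinity are in [2, 3, 4]. The authors of [1] ask whether their moment assumptions can be weakened, and they leave the critical case as an open problem.

The continuous-state analogue of the case $d=\sum\pi_i=0$ is a time-changed Lévy process. For such processes, Foucart, Li and Zhou [9], extending [10], give an exact entrance criterion and a subcritical speed in probability. They obtain an almost sure speed under stable-like or Cramér conditions, and a limit law for the running infimum in stable-like critical cases. Baguley, Döring and Shi [11] study entrance and speed for two-sided Lévy processes. These models have a single jump mechanism, whereas a BPI process has two, running at different rates. Boundary behaviour and duality for continuous-state models with two mechanisms are studied in [12, 13, 14].

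### New results

Consider the condition
$$\sum\pi_i\log i<\infty.\tag{L}$$

**Theorem 1 (almost sure speed).** *There is a deterministic function $v_t\in(0,\infty)$ with $Z_t/v_t\to1$ almost surely as $t\downarrow0$ if and only if $\mu>0$ and* (L) *holds. More precisely, let $\mu>0$.*

*(a) In all cases $\mu tZ_t\to1$ in probability.*

*(b) If* (L) *holds, then almost surely $\mu tZ_t\to1$ and $Z_t<\infty$ for all $t>0$. Moreover, the chains started from $z$ converge to $Z$ almost surely as $z\to\infty$, uniformly in time for the metric $|e^{-x}-e^{-y}|$.*

*(c) If* (L) *fails, then almost surely $\liminf_{t\downarrow0}\mu tZ_t=1$ and $\limsup_{t\downarrow0}tZ_t=\infty$.*

To describe the critical case, define for $\lambda>0$
$$a(\lambda)=c(e^\lambda-1)-\sum b_i(1-e^{-\lambda i}),\qquad \beta(\lambda)=\sum\pi_i(1-e^{-\lambda i}),$$
$$\xi(\lambda)=\lambda+\frac{\lambda\beta(\lambda)-d\lambda(e^\lambda-1)}{a(\lambda)},\qquad \mathcal E(\lambda,y)=\exp\int_\lambda^y\xi(u)\frac{du}u,$$
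$$\mathcal I=\int_0^1\!\int_\lambda^1\frac{\mathcal E(\lambda,y)}{a(y)}\,dy\,d\lambda,\qquad m(\lambda)=\int_0^\lambda\frac{y\,dy}{a(y)}.$$

**Theorem 2 (coming down, and its order).**

*(a) If $\mathcal I<\infty$, then $P(Z_t<\infty)=1$ for every $t>0$. If $\mathcal I=\infty$, then $P(Z_t=\infty)=1$ for every $t>0$. The second case occurs whenever $m(1)=\infty$, and in particular whenever $\mu=0$ and $\sigma^2<\infty$.*

*(b) Suppose $m(1)<\infty$ and $\limsup_{\lambda\downarrow0}\lambda\beta(\lambda)/a(\lambda)<1$. Then $\mathcal I<\infty$, and $m(1/Z_t)/t$ is tight in $(0,\infty)$ as $t\downarrow0$.*

*(c) If, in addition, $a$ is regularly varying at $0$ with index $2$ and $\lambda\beta(\lambda)/a(\lambda)\to\delta$, then $m(1/Z_t)/t\to1-\delta$ in probability.*

After the substitution $u=e^{-\lambda}$, the condition $\mathcal I<\infty$ is the sufficient condition of [2, Theorem 1.14]. What is new in (a) is the converse, which settles the finite-variance critical case left undecided in [1].

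If $\sum i\pi_i<\infty$ and $m(1)<\infty$, then $\lambda\beta/a\to0$. So with finite-mean branching, $Z$ comes down exactly when $m(1)<\infty$, and (b) then applies with no regularity assumption.

**Theorem 3 (all limit laws).** *The following are equivalent.*

*(i) For some deterministic $v_t\in(0,\infty)$, the ratio $Z_t/v_t$ converges in law as $t\downarrow0$ to a $(0,\infty)$-valued random variable.*

*(ii) The function $a$ is regularly varying at $0$ with an index $\alpha\in[1,2)$, and $\lambda\beta(\lambda)/a(\lambda)\to\delta\in[0,1)$ as $\lambda\downarrow0$.*

*In that case put $\gamma=2-\alpha$ and $\nu=(1-\delta)/\gamma$, and choose $v_t\to\infty$ with $tv_t^2a(1/v_t)\to1$. Then*
$$E\,e^{-yZ_t/v_t}\longrightarrow\frac1{\Gamma(\nu)}\int_{y^\gamma/\gamma^2}^\infty u^{\nu-1}e^{-u}\,du,\qquad y>0.\tag{1}$$
*The limit is deterministic if and only if $\alpha=1$ and $\delta=0$.*

For example, let $\mu=0$ and $\sum i\pi_i<\infty$.

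* If $b_i\sim Ci^{-1-\alpha}$ with $1<\alpha<2$, then $(C\Gamma(-\alpha)t)^{1/(2-\alpha)}Z_t$ has a random limit. For $\alpha=3/2$ the limit is $4/G$, where $G$ has the Gamma$(3/2)$ law.
* If $b_i\sim Ci^{-3}(\log i)^\eta$, then $Z$ comes down exactly when $\eta>0$. In that case $t(\log Z_t)^\eta\to2(1+\eta)/(C\eta)$ in probability.

When $\mathcal I<\infty$ but $\limsup\lambda\beta/a\ge1$, Theorem 3 excludes a limit law, but we do not determine the order of $Z_t$.

The last two theorems replace the exponential moments of [1] by optimal conditions. Let $w_p(i)$ equal $i$ for $p<1$, $i\log i$ for $p=1$, and $i^p$ for $p>1$.

**Theorem 4 ($L^p$ convergence).** *Let $\mu>0$ and $p>0$. Then*
$$\lim_{t\downarrow0}E\sup_{0<s\le t}|\mu sZ_s-1|^p=0\quad\Longleftrightarrow\quad\sum\big(i^p\pi_i+w_p(i)b_i\big)<\infty.$$
*If the series diverges, the expectation is infinite for every $t>0$.*

**Theorem 5 (fluctuations).** *Let $\mu>0$, and put $X^\varepsilon_t=\varepsilon^{-1/2}(\mu\varepsilon tZ_{\varepsilon t}-1)$, with $X_0^\varepsilon=0$. If* (L) *holds and $\sigma^2<\infty$, then as $\varepsilon\downarrow0$,*
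$$X^\varepsilon\Rightarrow\Big(\frac\sigma t\int_0^tu\,dW_u\Big)_{t\ge0}\quad\text{in }\mathbb D(\mathbb R_+,\mathbb R),$$
*where $W$ is a standard Brownian motion. Conversely, if $\sup_{t\le2}|X_t^\varepsilon|$ is bounded in probability as $\varepsilon\downarrow0$, then* (L) *holds and $\sigma^2<\infty$.*

### Methods

As in Bansaye [5] and in [1], we compare a function of $Z$ with a deterministic flow. We use $1/(1+n)$ in place of $\log(1+n)$, which makes the jumps bounded and the flow linear. The critical case rests on a differential equation for the Laplace transform, which is the analytic form of the moment duality of [2, 3]. Passing from it to a Riccati equation goes back to Lambert [4].

## 2. Construction

For $i\ge-1$ let $N_i^{\rm br}$ and $N_i^{\rm int}$ be independent Poisson measures on $(0,\infty)^2$, with intensities $\pi_i\,ds\,dy$ and $b_i\,ds\,dy$. Almost surely all their atoms have distinct times. A chain in state $n$ jumps by $i$ at each atom $(s,y)$ of $N_i^{\rm br}$ with $y\le n$, and at each atom of $N_i^{\rm int}$ with $y\le n(n-1)$.

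Let $Z^{z,k}$ be the chain started from $z$ that ignores $N_i^{\rm br}$ for $i>k$. Thus $Z^{z,\infty}$ is the BPI process started from $z$. For finite $k$ the mean drift at $n$ is at most $n\sum_{1\le i\le k}i\pi_i$, so $Z^{z,k}$ does not explode.

An upward atom accepted in one state is accepted in every higher state, and downward jumps have size one. Hence $Z^{z,k}_t$ is nondecreasing in $z$ and $k$, and deleting upward atoms can only lower it. Following the truncation idea of [12, 14], put
$$Z^k=Z^{k,k},\qquad Z_t=\lim_{k\to\infty}Z_t^k=\sup_{z,k<\infty}Z^{z,k}_t\in[0,\infty].$$
If the BPI process does not explode, then $Z^{z,k}=Z^{z,\infty}$ on any bounded time interval for large $k$. In that case $Z=\lim_zZ^{z,\infty}$.

Deleting all upward atoms gives a pure death process $D\le Z$, which is independent of those atoms.

**Lemma 6.** *Almost surely the following holds for all $i\ge1$. If $(s,y)$ is an atom of $N_i^{\rm br}$ with $y\le Z_s$, or an atom of $N_i^{\rm int}$ with $y\le Z_s(Z_s-1)$, then $Z_s\ge i$.*

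*Proof.* We may assume $Z_s<\infty$. Choose $k\ge i$ with $Z_s^k=Z_s$. If $Z^k$ did not jump at time $s$, then $Z^k_{s-}=Z_s$ and the atom would be accepted, a contradiction. So $Z^k$ jumps at time $s$, and the jump has size $i$. ∎

## 3. The subcritical speed

Here $\mu>0$, and we prove parts (a)–(c) of Theorem 1. The case $\mu=0$ is completed in Section 5.3.

Put $Y=1/(1+Z)$ and $Y^k=1/(1+Z^k)$. A jump by $i$ from $n\ge1$ changes $Y^k$ by
$$\Delta_i(n)=-\frac{i}{(n+1)(n+1+i)}.$$
The drift of $Y^k$ in state $n$ is therefore
$$\mu_k(n)=\frac{d+c(n-1)}{n+1}-\frac n{n+1}\sum_{1\le i\le k}\frac{i\pi_i}{n+1+i}-\sum\frac{n(n-1)\,ib_i}{(n+1)(n+1+i)}.\tag{2}$$
By dominated convergence, $\mu_k(n)\to\mu$ as $n\to\infty$, uniformly in $k$.

With $y=1/(n+1)$ we have $|\Delta_{-1}(n)|\le2y^2$, and $|\Delta_i(n)|\le y(1\wedge iy)$ for $i\ge1$. So the martingale part $M^k$ of $Y^k$ satisfies $d\langle M^k\rangle_s\le Q(Y^k_s)\,ds$, where
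$$Q(y)=4(c+d)y^2+\sum(y\pi_i+b_i)(1\wedge iy)^2.$$
The function $Q$ is increasing. Dominated convergence gives $Q(y)=o(y)$ as $y\downarrow0$. Integrating term by term,
$$\int_0^1\frac{Q(y)}{y^2}\,dy\le4(c+d)+\sum\pi_i(1+\log i)+2\sum ib_i.\tag{3}$$

Fix $\varepsilon\in(0,\mu)$. Take $t$ so small that $|\mu_k(n)-\mu|\le\varepsilon/3$ for all $k$ whenever $1/(n+1)\le2\mu t$. Take $k$ so large that $Y_0^k\le\varepsilon t/3$, and let $\tau=\inf\{s:Y^k_s>2\mu t\}$. Doob's inequality gives
$$P\Big(\sup_{s\le t\wedge\tau}|M_s^k|>\varepsilon t/3\Big)\le\frac{9Q(2\mu t)}{\varepsilon^2t}.$$
Outside this event, $|Y_s^k-\mu s|\le\varepsilon t$ for all $s\le t\wedge\tau$, which forces $\tau>t$. Letting $k\to\infty$ and using Fatou's lemma,
$$P\Big(\sup_{s\le t}|Y_s-\mu s|>\varepsilon t\Big)\le\frac{9Q(2\mu t)}{\varepsilon^2t}.\tag{4}$$

**Part (a)** follows from (4), because $Q(y)=o(y)$.

**Part (b).** Under (L), the bound (4) is summable along $t=2^{-j}$, by (3) and the monotonicity of $Q$. By Borel–Cantelli, $\limsup_{s\downarrow0}|Y_s/s-\mu|\le2\varepsilon$ almost surely. Hence $\mu sZ_s\to1$ almost surely. Applied to the pure death process, this gives $csD_s\to1$.

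The generator applied to $\log(1+n)$ is at most
$$n\sum\pi_i\log\Big(1+\frac i{n+1}\Big)-\mu\frac{n(n-1)}{n+1}.$$
By (L) this is finite for all $n$ and negative for large $n$. So the BPI process does not explode.

Almost surely $Z_t<\infty$ for all small $t>0$. For such a $t$ we have $Z_t^{z,\infty}=Z_t$ for all large $z$, and these chains coincide from time $t$ onwards. Thus $Z$ is finite on $(0,\infty)$ and obeys the jump rule of Section 2 there. On $[0,t]$, the chain $Z^{z,\infty}$ is at least $D_t$ for large $z$, by comparison with the pure death chain started from $z$. Since $D_t\to\infty$ as $t\downarrow0$, the uniform convergence follows.

**Part (c).** Delete the upward branching atoms and apply (b). This gives $\liminf\mu tZ_t\ge1$, and (a) gives equality.

Fix $R>0$. Consider the atoms of the measures $N_i^{\rm br}$ with $s\le t$, $y\le1/(2\mu s)$ and $i>R/s$. Their number is Poisson with mean
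$$\frac1{2\mu}\sum\pi_i\log^+(it/R),$$
which is infinite for every $t>0$. So such atoms occur at arbitrarily small times. For small $s$ we have $Z_s\ge1/(2\mu s)$, and Lemma 6 then gives $sZ_s>R$ at these atoms. Hence $\limsup tZ_t=\infty$.

By (a), an almost sure speed must satisfy $v_t\sim1/(\mu t)$. So none exists when (L) fails. ∎

## 4. Proof of Theorem 2

From here to the end of Section 5 we assume only $\mu\ge0$.

### 4.1 Preliminaries

Put $A(\lambda)=a(\lambda)/\lambda^2$. We have
$$a(\lambda)=\mu\lambda+c(e^\lambda-1-\lambda)+\sum b_i(e^{-\lambda i}-1+\lambda i).\tag{5}$$
On $(0,1]$, each term $u$ on the right satisfies $u\le\lambda u'\le3u$. After division by $\lambda^2$, the middle term lies in $[c/2,c]$ and the others are nonincreasing. Hence, on $(0,1]$,
$$A\ge c/2,\qquad|\lambda A'|\le A,\qquad A(y)\ge A(\lambda)/2\ \text{ for }y\le\lambda,\qquad\xi\ge-4d/c.\tag{6}$$
In particular $\lambda A(\lambda)$ is nondecreasing. By monotone convergence,
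$$\frac{a(\lambda)-\mu\lambda}{\lambda^2}\to\frac{\sigma^2}2\qquad(\lambda\downarrow0).\tag{7}$$
So $A(0+)$ exists in $(0,\infty]$. If $m(1)<\infty$, then $A(0+)=\infty$, and therefore $\xi=\lambda\beta/a+o(1)$.

Let $h(t,\lambda)=Ee^{-\lambda Z_t}$, where $e^{-\infty}=0$. Primes denote derivatives in $\lambda$. We repeatedly use a standard fact: pointwise convergence of Laplace transforms of subprobability measures implies locally uniform convergence of all their derivatives on $(0,\infty)$.

Let $h_k$ and $\xi_k\le\xi$ be the functions corresponding to $Z^k$. The generator of $Z^k$ sends $e^{-\lambda n}$ to $A(\lambda^2\partial_\lambda^2+\xi_k\lambda\partial_\lambda)e^{-\lambda n}$, which is bounded in $n$. Dynkin's formula gives
$$h_k(t,\lambda)=e^{-k\lambda}+\int_0^tA\,(\lambda^2h_k''+\xi_k\lambda h_k')\,ds.$$
Let $k\to\infty$, using bounded convergence. The resulting identity shows that $h$ is continuous in $t$, so its $\lambda$-derivatives are jointly continuous. Thus $h$ is $C^1$, and
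$$\partial_th=A\,(\lambda^2h''+\xi\lambda h'),\qquad h(0,\lambda)=0.\tag{8}$$

The Markov property of $Z^k$ and the bound $Z_t^{z,k}\le Z_t$ give $h_k(s+t,\lambda)\ge h(t,\lambda)$. Hence $\partial_th\ge0$. So $h(\cdot,\lambda)$ is the distribution function of a random variable $T_\lambda\in(0,\infty]$. For $q>0$ set
$$g_q(\lambda)=Ee^{-qT_\lambda}=\int_0^\infty qe^{-qt}h(t,\lambda)\,dt.$$
As a function of $\lambda$, this is the Laplace transform of $Z$ at an independent exponential time. By (8),
$$A\,(\lambda^2g_q''+\xi\lambda g_q')=qg_q.\tag{9}$$

### 4.2 Part (a)

Write $g=g_1$. Solving (9) as a first-order equation for $g'$ gives
$$-g'(\lambda)=-g'(1)\mathcal E(\lambda,1)+\int_\lambda^1g(y)\frac{\mathcal E(\lambda,y)}{a(y)}\,dy.$$
Integrating over $(0,1)$ yields $1\ge g(1)\,\mathcal I$. If $\mathcal I=\infty$, then $g(1)=0$. So $h(\cdot,1)\equiv0$, and $Z_t=\infty$ almost surely for every $t$.

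Now let $\mathcal I<\infty$. The function $g^k=\int_0^\infty e^{-t}h_k\,dt$ satisfies (9) with $\xi_k$ in place of $\xi$ and with right side $g^k-e^{-k\lambda}\le1$. Also $0\le-(g^k)'(1)\le1$. The same computation gives
$$-(g^k)'(\lambda)\le\mathcal E(\lambda,1)+\int_\lambda^1\frac{\mathcal E(\lambda,y)}{a(y)}\,dy.$$
For $\lambda\le1/2$ the first term is at most a constant times the second. So the right side is integrable on $(0,1)$, and it does not depend on $k$. Since $g^k(0+)=1$, we get $g(0+)=1$. Thus $h(t,0+)=1$ for almost every $t$, and by monotonicity for every $t>0$.

By (6), $\mathcal E(\lambda,y)\ge2^{-4d/c}$ for $y/2\le\lambda\le y\le1$. Hence $m(1)=\infty$ implies $\mathcal I=\infty$. By (7), this applies when $\mu=0$ and $\sigma^2<\infty$. ∎

### 4.3 Parts (b) and (c)

Choose $\delta'\in(0,1)$ and $\lambda_0\le1$ such that $-1\le\xi\le\delta'$ on $(0,\lambda_0]$. Then $\mathcal E(\lambda,y)\le C(y/\lambda)^{\delta'}$ for $\lambda\le y\le1$. Hence $\mathcal I\le Cm(1)/(1-\delta')<\infty$.

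Fix $\theta>0$ and $\lambda\le\lambda_0$, and take $q=\theta/m(\lambda)$. The function $J=-\log g_q$ is concave and nondecreasing, with $J(0+)=0$. So $\psi(y)=yJ'(y)$ satisfies $0\le\psi\le J$. Equation (9) becomes
$$y\psi'=\psi^2+(1-\xi)\psi-q/A.\tag{10}$$
Dividing by $y$ and integrating over $(0,\lambda)$,
$$\int_0^\lambda(\psi+1-\xi)\,dJ=\theta+\psi(\lambda).\tag{11}$$
In particular,
$$\theta\le J(\lambda)(J(\lambda)+2),\qquad(1-\delta')J(\lambda)\le\theta+\psi(\lambda).\tag{12}$$

Let $\eta\in(0,1)$ and $R=e^{2/\eta}$. We claim that
$$R\lambda\le\lambda_0\ \text{ and }\ \frac{\theta R}{m(\lambda)A(\lambda)}\le\frac{\eta^2}2\quad\Longrightarrow\quad\psi\le\eta\ \text{ on }(0,\lambda].\tag{13}$$
Indeed, (6) gives $A\ge A(\lambda)/R$ on $(0,R\lambda]$, so $q/A\le\eta^2/2$ there. Suppose $\psi(y_0)>\eta$ for some $y_0\le\lambda$. By (10), $\psi$ stays above $\eta$ on $[y_0,Ry_0]$ and satisfies $y\psi'\ge\psi^2/2$ there. Then $1/\psi(Ry_0)<1/\eta-\frac12\log R=0$, which is impossible. This proves (13).

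Since $yA(y)$ is nondecreasing, $m(\lambda)A(\lambda)\ge1$. So (12) and (13) give
$$\lim_{\theta\downarrow0}\limsup_{\lambda\downarrow0}J(\lambda)=0,\qquad\lim_{\theta\to\infty}\liminf_{\lambda\downarrow0}J(\lambda)=\infty.$$
As $e^{-J(\lambda)}=Ee^{-\theta T_\lambda/m(\lambda)}$, the ratio $T_\lambda/m(\lambda)$ is tight in $(0,\infty)$ as $\lambda\downarrow0$.

In the setting of (c), $A$ is slowly varying, so $m(\lambda)A(\lambda)\to\infty$ by [15, Proposition 1.5.9b]. For each fixed $\theta$, (13) then gives $\sup_{(0,\lambda]}\psi\to0$, and (11) gives $J(\lambda)\to\theta/(1-\delta)$. So in this case $T_\lambda/m(\lambda)\to1/(1-\delta)$ in probability.

It remains to transfer these statements to $Z_t$. Markov's inequality gives $P(Z_t\le1/\lambda)\le e\,h(t,\lambda)$ and $P(Z_t\ge1/\lambda)\le2(1-h(t,\lambda))$. Given $x>0$ and small $t$, choose $\lambda$ with $m(\lambda)=xt$. Then
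$$P\big(m(1/Z_t)\ge xt\big)\le e\,P\Big(\frac{T_\lambda}{m(\lambda)}\le\frac1x\Big),\qquad P\big(m(1/Z_t)\le xt\big)\le2P\Big(\frac{T_\lambda}{m(\lambda)}>\frac1x\Big).$$
Both (b) and (c) follow. ∎

## 5. Proof of Theorem 3, and the critical case of Theorem 1

### 5.1 Condition (ii) implies the limit (1)

Under (ii), $A$ is regularly varying with index $-\gamma<0$. Karamata's theorem gives $m(\lambda)\sim1/(\gamma A(\lambda))$, and Theorem 2(b) applies. For each $y>0$, as $t\downarrow0$,
$$tA(y/v_t)\to y^{-\gamma},\qquad\xi(y/v_t)\to\delta,\qquad m(y/v_t)/t\to y^\gamma/\gamma.$$

Fix $\theta>0$ and put $G_t(y)=g_{\theta/t}(y/v_t)$. By Helly's theorem, every sequence $t\downarrow0$ has a subsequence along which $G_t$ converges. By (9), any limit $G$ is a bounded solution of
$$y^{-\gamma}(y^2G''+\delta yG')=\theta G.\tag{14}$$
Since $G_t(y)=E\exp(-\theta T_{y/v_t}/t)$, the tightness of $T_\lambda/m(\lambda)$ gives $G(0+)=1$.

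There is at most one bounded solution of (14) with $G(0+)=1$. To see this, let $u$ be the difference of two such solutions. Then $u(0+)=0$ and $(y^\delta u')'=\theta y^{\delta+\gamma-2}u$. If $u\not\equiv0$, then after a change of sign there is a point where $u>0$ and $u'>0$. Beyond that point $y^\delta u'$ increases. Since $\delta<1$, this makes $u$ unbounded, a contradiction.

Let $\varphi$ denote the right side of (1). Then $-\varphi'(y)$ is proportional to $y^{-\delta}e^{-y^\gamma/\gamma^2}$, so
$$-y\varphi''/\varphi'=\delta+y^\gamma/\gamma.\tag{15}$$
It follows that $H(s,y)=\varphi(ys^{-1/\gamma})$ solves
$$\partial_sH=y^{-\gamma}(y^2H''+\delta yH'),\qquad H(0+,y)=0,\qquad H(s,0+)=1.$$
Its first two $y$-derivatives are bounded in $s$, locally uniformly in $y$. Hence $\int_0^\infty\theta e^{-\theta s}H(s,y)\,ds$ is the bounded solution of (14) with value $1$ at $0+$.

We have shown that, for every $\theta>0$,
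$$\int_0^\infty\theta e^{-\theta s}h(ts,y/v_t)\,ds\to\int_0^\infty\theta e^{-\theta s}H(s,y)\,ds.$$
The function $s\mapsto h(ts,y/v_t)$ is nondecreasing and $H$ is continuous. The continuity theorem for Laplace–Stieltjes transforms therefore gives $h(t,y/v_t)\to H(1,y)=\varphi(y)$, which is (1).

Since $\varphi(0+)=1$ and $\varphi(\infty)=0$, the limit law is carried by $(0,\infty)$. By (15), $\varphi$ is an exponential function exactly when $\gamma=1$ and $\delta=0$.

### 5.2 Condition (i) implies (ii)

Now let $\varphi$ be the Laplace transform of the limit in (i), and put $r=-y\varphi''/\varphi'$. This function is smooth and positive. It is not constant, because $-\varphi'$ is integrable on $(0,\infty)$ and no power function is. After multiplying $v$ by a constant, we may assume $r(1)>\inf r$.

**Step 1: a smooth normalisation.** By Theorem 2(a), $Z_t<\infty$ almost surely. Also $h(t,\lambda)\to0$ as $t\downarrow0$. So for small $t$ there is a unique $\tilde v_t$ with $h(t,1/\tilde v_t)=\varphi(1)$, and $\tilde v_t\to\infty$. It is $C^1$ by the implicit function theorem. Since $\varphi$ is strictly decreasing, $\tilde v_t\sim v_t$. We replace $v$ by $\tilde v$.

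Put
$$F_t(y)=h(t,y/v_t),\qquad r_t=-yF_t''/F_t',\qquad\kappa_t=-\frac{d}{dt}\log v_t.$$
Then $F_t\to\varphi$, $F_t'\to\varphi'$ and $r_t\to r$ locally uniformly. By (8),
$$\partial_tF_t(y)=-yF_t'(y)\Big[A(y/v_t)\big(r_t(y)-\xi(y/v_t)\big)-\kappa_t\Big].\tag{16}$$
Since $F_t(1)$ is constant in $t$,
$$\kappa_t=A(1/v_t)\big(r_t(1)-\xi(1/v_t)\big).\tag{17}$$

The inequality $\partial_th\ge0$ says that $\xi(y/v_t)\le r_t(y)$ for every $y$. As $v$ is continuous and tends to infinity,
$$\limsup_{\lambda\downarrow0}\xi(\lambda)\le\inf r<r(1).$$
Together with (6) and (17), this shows that $\xi$ is bounded near $0$, and that for small $t$
$$C^{-1}A(1/v_t)\le\kappa_t\le CA(1/v_t).\tag{18}$$
In particular $v$ is strictly decreasing near $0$.

**Step 2: a functional equation.** The three terms $\lambda$, $\lambda\beta/a$ and $d\lambda(e^\lambda-1)/a$ that make up $\xi$ are bounded near $0$. Each such term $u$ satisfies $|\lambda u'|\le Cu$, by (6) and $0\le\lambda\beta'\le\beta$. So $\lambda\xi'$ is bounded near $0$, as is $\lambda A'/A$.

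By Arzelà–Ascoli, every sequence $u_j\to\infty$ has a subsequence along which
$$\frac{A(x/u_j)}{A(1/u_j)}\to\hat A(x)>0,\qquad\xi(x/u_j)\to\hat\xi(x),$$
locally uniformly in $x\in(0,\infty)$. Here $\hat A(1)=1$, and $\hat\xi$ is bounded with $\hat\xi\le\inf r<r(1)$.

Reparametrise time by $w=v_t/u_j$. By (16) and (17),
$$w\,\partial_wF_t(y)\to y\varphi'(y)\left[\frac{\hat A(y/w)\,(r(y)-\hat\xi(y/w))}{\hat A(1/w)\,(r(1)-\hat\xi(1/w))}-1\right],$$
locally uniformly in $w$. But $F_t(y)\to\varphi(y)$, which does not depend on $w$. So the bracket vanishes identically. Writing $y=xw$, we see that $\hat A(x)(r(xw)-\hat\xi(x))$ does not depend on $x$. That is,
$$\hat A(x)\big(r(xw)-\hat\xi(x)\big)=r(w)-\hat\xi(1),\qquad x,w>0.\tag{19}$$

**Step 3: solving the equation.** Let $\chi(y)=yr'(y)$, which is not identically zero. Differentiating (19) in $w$ gives $\hat A(x)\chi(xw)=\chi(w)$. Hence $\chi=\chi(1)/\hat A$ with $\chi(1)\ne0$, and $\hat A$ is continuous and multiplicative. Therefore, for some $\gamma$,
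$$\hat A(x)=x^{-\gamma},\qquad\chi(y)=\chi(1)y^\gamma.$$

By (6), $\gamma\in[0,1]$. If $\gamma=0$, then $r(y)=r(1)+\chi(1)\log y$, contradicting $r>0$. So $\gamma\in(0,1]$ and $r(y)=\delta+C_0y^\gamma$. Positivity of $r$ forces $\delta\ge0$ and $C_0>0$.

Substituting in (19) gives $\delta-\hat\xi(x)=x^\gamma(\delta-\hat\xi(1))$. Since $\hat\xi$ is bounded, $\hat\xi\equiv\delta$.

The numbers $\gamma$ and $\delta$ are determined by $r$, so they do not depend on the subsequence. Thus $A$ is regularly varying with index $-\gamma$, and $\xi\to\delta$. Since $A(0+)=\infty$, also $\lambda\beta/a\to\delta$. Finally, $-\varphi'$ is proportional to $y^{-\delta}e^{-C_0y^\gamma/\gamma}$ and is integrable, so $\delta<1$. This proves Theorem 3. ∎

### 5.3 A critical process has no almost sure speed

Suppose that $\mu=0$ and $Z_t/v_t\to1$ almost surely. Section 5.2 applies with $r(y)=y$. So $a(\lambda)/\lambda$ is slowly varying, and we may take $v$ to be $C^1$ and to satisfy (18).

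Let $\bar b(x)=\sum_{i>x}b_i$ and $\ell(x)=\int_x^\infty\bar b(u)\,du$ for $x\ge0$. By (5),
$$\frac{a(\lambda)}\lambda=O(\lambda)+\lambda\int_0^\infty e^{-\lambda x}\ell(x)\,dx.$$
The term $O(\lambda)$ is negligible compared with a slowly varying function. Since $\ell$ is monotone, Karamata's Tauberian theorem and the monotone density theorem [15, Theorems 1.7.1–1.7.2] give $\ell(x)\sim xa(1/x)$ as $x\to\infty$. So $\ell$ is positive and slowly varying.

By (18), $|dv_s/ds|\le Cv_s^2\,\ell(2v_s)$ for small $s$. Hence, for every small $t$,
$$\int_0^tv_s^2\,\bar b(2v_s)\,ds\ge\frac1C\int_{v_t}^\infty\frac{\bar b(2x)}{\ell(2x)}\,dx=\infty.$$
The last integral diverges because $\ell'=-\bar b$ almost everywhere and $\ell(\infty)=0$.

Therefore atoms of the measures $N_i^{\rm int}$ with $y\le v_s^2/2$ and $i>2v_s$ occur at arbitrarily small times. For small $s$ we have $Z_s(Z_s-1)\ge v_s^2/2$, so Lemma 6 gives $Z_s>2v_s$ at these atoms. This contradicts $Z_s/v_s\to1$ and completes the proof of Theorem 1. ∎

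## 6. Proof of Theorem 4

### Sufficiency

The moment condition implies (L). By Theorem 1 and dominated convergence, it is enough to show that $\sup_{0<s\le t_0}sZ_s\in L^p$ for some $t_0>0$.

Choose $\theta\in(0,1)$ and $K>0$ with
$$\frac1K+\sum ib_i<\theta c.\tag{20}$$
Let $F$ be a nondecreasing $C^2$ function that vanishes on $(-\infty,K]$ and equals $x^p$ on $[2K,\infty)$. With $x=sn$, define
$$U(s,n)=nF'(x)+\sum\big(n\pi_i+n(n-1)b_i\big)\big(F(x+si)-F(x)\big),$$
$$V(s,n)=cn(n-1)\big(F(x)-F(x-s)\big).$$
We claim that for some $t_0\in(0,1]$ and some integrable function $\zeta\ge0$,
$$U(s,n)\le\theta V(s,n)+\zeta(s)\qquad\text{for all }0<s\le t_0\text{ and }n\ge0.\tag{21}$$

*Case $x\ge3K$.* For $s\le K$ we have
$$\frac U{nx^p}=\frac px+\sum\big(\pi_i+(n-1)b_i\big)\big((1+i/n)^p-1\big),\qquad\frac V{nx^p}=c(n-1)\big(1-(1-1/n)^p\big).$$
As $n\to\infty$, the sum tends to $p\sum ib_i$ by dominated convergence, since its terms are at most $C(i^p\pi_i+i^{p\vee1}b_i)$. The second expression tends to $pc$. Since $n\ge3K/t_0$, (20) gives $U\le\theta V$ if $t_0$ is small.

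*Case $x\le3K$.* For $j=1,2$ let $\omega_j(u)$ equal $u^j$ for $0\le u\le1$ and $u^p$ for $u>1$. Taylor's formula gives, uniformly in $x\le3K$,
$$F(x+u)-F(x)\le\min\{C\omega_1(u),\ uF'(x)+C\omega_2(u)\},\qquad F(x)-F(x-s)\ge sF'(x)-Cs^2.$$
Since $F'$ vanishes below $K$, we also have
$$nF'(x)\le\frac{nxF'(x)}K\le\frac{n(n-1)sF'(x)}K+C.$$
Using (20) and $n\le3K/s$, we obtain (21) with
$$\zeta(s)=C\Big(1+s^{-1}\sum\pi_i\omega_1(si)+s^{-2}\sum b_i\omega_2(si)\Big).$$
This function is integrable, because
$$\int_0^1\frac{\omega_1(si)}s\,ds\le Ci^p,\qquad\int_0^1\frac{\omega_2(si)}{s^2}\,ds\le C(i+w_p(i)).$$

Now run $Z^k$ until the time $\tau$, the minimum of $t_0$ and the first time it exceeds a level $N$. Let $S^+$ and $S^-$ be the total increase and total decrease of $s\mapsto F(sZ_s^k)$ on $[0,\tau]$. This process is nonnegative and starts at $0$, so $S^-\le S^+$. By the compensation formula,
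$$ES^+\le E\int_0^\tau U(s,Z_s^k)\,ds<\infty,\qquad ES^-\ge E\int_0^\tau V(s,Z_s^k)\,ds.$$
So (21) gives $ES^+\le\theta ES^++\int_0^{t_0}\zeta$. Therefore
$$E\sup_{s\le\tau}F(sZ_s^k)\le ES^+\le\frac1{1-\theta}\int_0^{t_0}\zeta(s)\,ds.$$
Let $N\to\infty$ and then $k\to\infty$. Monotone convergence gives $\sup_{0<s\le t_0}sZ_s\in L^p$.

### Necessity

Suppose $\sup_{0<s\le t}sZ_s\in L^p$ for some $t>0$. Since $csD_s\to1$, we may decrease $t$ so that the event
$$\Omega_0=\{D_s-1\ge1/(2cs)\text{ for all }0<s\le t\}$$
has positive probability.

For $i\ge1$, take the atoms with $s\le t$ of $N_i^{\rm br}$ with $y\le(2cs)^{-1}$, and those of $N_i^{\rm int}$ with $y\le(2cs)^{-2}$. The corresponding values $si$ form a Poisson process that is independent of $\Omega_0$. Let $\Lambda$ be its intensity and $S$ its supremum, with $\sup\emptyset=0$.

By Lemma 6, $S\le\sup_{0<s\le t}sZ_s$ on $\Omega_0$. By independence, $ES^p<\infty$. Since $P(S>x)=1-e^{-\Lambda(x,\infty)}$, it follows that $\int_{(x_0,\infty)}x^p\,\Lambda(dx)<\infty$ for some $x_0>0$. Explicitly,
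$$\sum_{i>x_0/t}\int_{x_0/i}^t(si)^p\Big(\frac{\pi_i}{2cs}+\frac{b_i}{4c^2s^2}\Big)ds<\infty.$$
For large $i$, the $i$-th term is comparable to $i^p\pi_i+w_p(i)b_i$. ∎

## 7. Proof of Theorem 5

### Sufficiency

Assume (L) and $\sigma^2<\infty$. By Section 3, $Z$ obeys the jump rule on $(0,\infty)$, and $\mu sZ_s\to1$ almost surely. We have $|n^2\Delta_i(n)|\le|i|$, and $n^2\Delta_i(n)\to-i$ as $n\to\infty$. So almost surely, for all small $s$,
$$Z_{s-}\le\frac2{\mu s},\qquad|\Delta_i(Z_{s-})|\le2\mu^2s^2|i|\quad\text{for all }i.\tag{22}$$
We split $Y=1/(1+Z)$ into branching jumps, interaction drift and interaction martingale.

*Branching jumps.* Consider all branching atoms with $s\le1$ and $y\le2/(\mu s)$. The expected number of them with $|i|>s^{-1/4}$ is $(8/\mu)\sum\pi_i\log i<\infty$. So almost surely none of these occurs in some neighbourhood of time $0$. Moreover, the sum of $s^{1/8}$ over all the atoms considered has finite mean. By (22), for small $t$ the branching jumps of $Y$ up to time $t$ have total size at most
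$$C\sum_{\text{atoms with }s\le t}s^{7/4}=O(t^{13/8})\quad\text{almost surely}.$$

*Interaction drift.* Since $\sigma^2<\infty$, the terms of (2) that involve $c$ and the $b_i$ add up to $\mu+O(1/n)$. They contribute $\mu t+O(t^2)$ to $Y_t$, almost surely.

*Interaction martingale.* Let $\tilde N_i^{\rm int}$ denote the compensated measures, and put
$$M_t=\sum_{i\ge-1}\int_0^t\!\!\int_0^\infty\frac{\Delta_i(Z_{s-})}s\,\mathbf 1_{\{y\le Z_{s-}(Z_{s-}-1)\}}\,\tilde N_i^{\rm int}(ds,dy).$$
The density of its predictable bracket is
$$s^{-2}Z_s(Z_s-1)\sum_{i\ge-1}b_i\Delta_i(Z_s)^2,$$
which tends to $\mu^2\sigma^2$ almost surely as $s\downarrow0$. So $M$ is a well-defined locally square-integrable martingale, and the bracket of $\varepsilon^{-1/2}M_{\varepsilon t}$ tends to $\mu^2\sigma^2t$.

By (22), for small $\varepsilon$, a jump of this rescaled martingale on $[0,T]$ can exceed $\eta$ in absolute value only if $|i|>\eta\varepsilon^{-1/2}/(2\mu^2T)$. The contribution of these $i$ to the bracket is at most a constant times the corresponding tail of $\sum i^2b_i$, so it tends to $0$ almost surely. This is the conditional Lindeberg condition.

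For locally square-integrable martingales, this condition and the convergence of the brackets to a deterministic linear function imply convergence to Brownian motion [16, Theorem VIII.3.22]. Thus $\varepsilon^{-1/2}M_{\varepsilon\,\cdot}\Rightarrow\mu\sigma W$.

*Conclusion.* The interaction martingale of $Y$ is $\int_0^ts\,dM_s=tM_t-\int_0^tM_s\,ds$. Decompose $Y_t-Y_u$ into the three parts and let $u\downarrow0$. This gives, almost surely,
$$\frac{Y_t}t-\mu=M_t-\frac1t\int_0^tM_s\,ds+O(t^{5/8}).$$
We also have
$$\mu tZ_t-1=-\frac t{Y_t}\Big(\frac{Y_t}t-\mu\Big)-\mu t,\qquad\frac t{Y_t}\to\frac1\mu.$$
The map $w\mapsto\big(w(t)-t^{-1}\int_0^tw(s)\,ds\big)_t$ is Lipschitz for the uniform norm on each $[0,T]$. Therefore $X^\varepsilon$ converges in law to
$$-\sigma\Big(W_t-\frac1t\int_0^tW_s\,ds\Big)=-\frac\sigma t\int_0^tu\,dW_u.$$
By the symmetry of $W$, this is the stated limit.

### Necessity

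If (L) fails, then $\sup_{t\le2}|X_t^\varepsilon|=\infty$ almost surely, by Theorem 1(c). So suppose that (L) holds and $\sigma^2=\infty$.

Put $\lambda=\sqrt\varepsilon$ and $R_s=\lambda(Z_s-1/(\mu s))$, so that $X^\varepsilon_{s/\varepsilon}=\mu(s/\varepsilon)R_s$. Fix $K>0$ and let
$$\tau=2\varepsilon\wedge\inf\{s\ge\varepsilon:|R_s|>K\}.$$
The drift of $e^{-R_s}$ is
$$e^{-R_s}\Big[Z_s(Z_s-1)a(\lambda)+Z_s\big(d(e^\lambda-1)-\beta(\lambda)\big)-\frac\lambda{\mu s^2}\Big].$$
For $\varepsilon\le s<\tau$ we have $Z_s=1/(\mu s)+O(\varepsilon^{-1/2})$. Hence the bracket equals
$$Z_s(Z_s-1)\big(a(\lambda)-\mu\lambda\big)+O(1/\varepsilon),$$
with deterministic constants. By (7), the drift on $[\varepsilon,\tau)$ is at least $L_\varepsilon/\varepsilon$, where $L_\varepsilon\to\infty$ is deterministic.

The process $R$ decreases only by jumps of size $\lambda\le1$. So on $\{|R_\varepsilon|\le K\}$ we have $e^{-R_s}\le e^{K+1}$ for all $s\in[\varepsilon,\tau]$. On the complementary event $\tau=\varepsilon$. Optional stopping gives
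$$\frac{L_\varepsilon}\varepsilon\,E(\tau-\varepsilon)\le e^{K+1}.$$
Consequently, for every $K$,
$$P\Big(\sup_{\varepsilon\le s\le2\varepsilon}|R_s|\le K\Big)\le P(\tau=2\varepsilon)\le\frac{e^{K+1}}{L_\varepsilon}\to0.$$
Thus $\sup_{t\le2}|X_t^\varepsilon|\to\infty$ in probability. ∎
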